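\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eoc}{\hfill$\blacktriangle$\medskip}

\title[Gradient orbits of convex polynomials]{Length of gradient orbits\\ of convex polynomials and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bounded gradient orbits have finite length when the potential is convex, and also when it is a polynomial. In both cases the known bounds grow at least exponentially with the dimension. We show that this growth disappears when the two hypotheses are combined: every arc of a gradient orbit of a convex polynomial of degree $d$ in $n$ variables is at most $100\sqrt{nd}$ times as long as its chord, whatever the coefficients. For $n\ge C(\log d)^3$ this is optimal up to a factor of order $(\log d)^{3/2}$. For $n\geq C\log d$ we also find the exact order, $nd/\log d$, of the best constant in the Kurdyka--\L ojasiewicz inequality for convex polynomials on a unit ball. The upper bounds rest on a doubling inequality around a minimizer, which many other convex functions satisfy. Applications to the proximal algorithm, to general descent methods and to regression problems are given.
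\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and state-of-the-art}

Two unrelated mechanisms force the bounded orbits of the system
\begin{equation}\label{flow}
\gamma'(t)=-\nabla f(\gamma(t)),\qquad t\ge0,
\end{equation}
to have finite length in $\R^n$.

The first one is convexity. If $f$ is convex, its orbits are \emph{self-contracted} in the sense of \cite{DLS}: the distance to any later point of the orbit is nonincreasing. Building on a mean width argument of Manselli and Pucci \cite{MP}, Daniilidis, David, Durand-Cartagena and Lemenant \cite{DDDL} proved that the length of any self-contracted curve, continuous or not, is at most $C_n$ times its diameter. They deduced a bound for the proximal algorithm which is uniform in the step sizes. For continuous orbits, \cite{MP} gives $C_n=2^{O(n\log n)}$.

The second one is tameness. If $f$ is analytic or definable in an o-minimal structure, the length is controlled by the Kurdyka--\L ojasiewicz (K\L) inequality \cite{Loj,Kur}, which fails for general convex functions \cite{BDLM}. D'Acunto and Kurdyka \cite{DK} made this effective. For a polynomial of degree $d$, they bound the length of an orbit in the unit ball by
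\[
\nu(n)\big((3d-4)^{n-1}+2(3d-3)^{n-2}\big),
\]
with an explicit constant $\nu(n)$, by comparison with the talweg (the curve of points where the slope is smallest on each level set).

Neither estimate is usable in high dimension, and the question is to know when the orbits are actually short. Gupta, Balakrishnan and Ramdas \cite{GBR} showed that the worst length is of order $\sqrt n$ for convex quadratics and for separable quasiconvex functions. In these two cases the orbit is monotone in each coordinate of a suitable orthonormal basis. For general convex functions they left a gap between $\sqrt n$ and $2^{O(n\log n)}$. We understand that exponential upper and lower bounds have since been announced informally by Bubeck, from joint work with Angel, Merch\'an and Nazarov; nothing below depends on this.

Convex polynomials belong to both theories. They are known to satisfy error bounds and growth estimates \cite{Li,SSW}, with constants depending on the coefficients. To our knowledge, no subexponential length bound independent of the coefficients was available, even for convex quartics.

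\subsection{Contributions of this work}

Write $\ell(\gamma)$ for the length of a curve. Throughout, $c$ and $C$ denote positive absolute constants. Our first result is the following (Corollary~\ref{chord} and Theorem~\ref{lowerorbit}).

\begin{itemize}
\item If $f$ is a convex polynomial of degree at most $d$ on $\R^n$, every solution of \eqref{flow} satisfies
\[
\ell(\gamma|_{[s,t]})\le100\sqrt{nd}\;\|\gamma(s)-\gamma(t)\|\qquad(0\le s<t).
\]
For $d\ge2$ and $n\ge C(\log d)^3$, the factor cannot be made smaller than $c\sqrt{nd}/(\log d)^{3/2}$.
\end{itemize}

Thus convex polynomials of any fixed degree behave like quadratics. The second result concerns the K\L\ inequality, which controls not only the orbits but all the usual descent methods (Corollary~\ref{KLpoly} and Theorem~\ref{lowerKL}).

\begin{itemize}
\item On any ball of radius $R$, a convex polynomial of degree at most $d$, $d\geq2$, admits a concave desingularizing function bounded by $CR\,nd/\log d$. This order is exact for $n\ge C\log d$.
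\end{itemize}

No algebraic geometry is involved. The property of polynomials that we use is a doubling inequality, which reads $f(\pm2z)\le2^mf(z)$ when $f(0)=\min f=0$. The main theorem is stated in this generality (Theorem~\ref{main} and Proposition~\ref{lowerdoubling}).

\begin{itemize}
\item If a convex function, possibly nonsmooth, satisfies this inequality for $\|z\|\le R$, then its orbits and its proximal sequences issued from that ball have length at most $24\sqrt{nm}\,R$. The order $\sqrt{nm}$ is exact for $m\le n$.
\end{itemize}

Here is the idea. Cut the orbit each time the value of $f$ is halved. By convexity, the displacement during one such stage is a linear form which is bounded above on all later sublevel sets. By doubling, a displacement occurring $Cm$ stages later can be reflected and dilated without leaving such a sublevel set. The two displacements are therefore almost orthogonal, and $\R^n$ has room for only about $n$ almost orthogonal directions. Reflection through a minimizer was used by Bruck \cite{Bruck} to prove strong convergence for even convex functions. To gain the factor $\log d$ in the second result we count directions by means of mean widths, the tool of \cite{MP,DDDL}.

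Two questions remain open. We do not determine the exact power of $\log d$ in the first result, and our proof does not cover polynomials which are only quasiconvex.

\section{Notation and preliminaries}

We denote by $\overline B(x,R)$ the closed Euclidean ball, and set $\B=\overline B(0,1)$, $u_+=\max\{u,0\}$ and $[f\le s]=\{x:f(x)\le s\}$. Convex functions are finite on $\R^n$, and $\partial f$ is the subdifferential. We always assume $d\ge2$.

The \emph{Gaussian mean width} of a nonempty compact set $V\subset\R^n$ is
\[
w(V)=\E\max_{v\in V}\ip{\xi}{v},
\]
where $\xi$ is a standard Gaussian vector. It is monotone, positively homogeneous and additive under Minkowski sums, and $w(\B)\le\sqrt n$. By Sudakov's inequality \cite[Theorem~3.18]{LT}, $V$ can be covered by at most $\exp(Cw(V)^2/\varepsilon^2)$ balls of radius $\varepsilon$.

\subsection{Orbits and proximal-type sequences}

An \emph{orbit} of a convex function $f$ is a locally Lipschitz curve $\gamma:[0,\infty)\to\R^n$ such that $\gamma'(t)\in-\partial f(\gamma(t))$ for almost all $t$. Exactly one orbit starts from each point. We shall use the following classical facts, see \cite[Chapters~3 and~4]{Brezis}.

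First, the proximal maps $J_t=(\mathrm{Id}+t\,\partial f)^{-1}$ are $1$-Lipschitz, and
\begin{equation}\label{expo}
\gamma(t)=\lim_{k\to\infty}(J_{t/k})^k\gamma(0).
\end{equation}
Second, if $f$ is $C^1$, the speed $\|\gamma'(t)\|$ is nonincreasing, and for all $z\in\R^n$ and $t>0$,
\begin{equation}\label{brezis}
\|\gamma'(t)\|\le\|\nabla f(z)\|+\frac{\|\gamma(0)-z\|}{t},\qquad
f(\gamma(t))\le f(z)+\frac{\|\gamma(0)-z\|^2}{2t}.
\end{equation}
Third, if $\tilde\gamma$ is the orbit of $f-\ip{v}{\cdot}$ issued from $\gamma(0)$, the monotonicity of $\partial f$ gives
\begin{equation}\label{tilt}
\|\gamma(t)-\tilde\gamma(t)\|\le t\|v\|.
\end{equation}

\begin{definition}[Proximal-type sequence]\label{ptype}
A finite or infinite sequence $(x_k)_{k\ge0}$ is of \emph{proximal type} for $f$ if there are numbers $t_k>0$ such that, for all $k$ and all $z\in\R^n$,
\begin{equation}\label{V}
2t_k\big(f(x_{k+1})-f(z)\big)+\tfrac12\|x_k-x_{k+1}\|^2\le\|x_k-z\|^2-\|x_{k+1}-z\|^2.
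\end{equation}
\end{definition}

\begin{example}[Implicit and explicit steps]\label{steps}
Set $\Delta=x_k-x_{k+1}$. The right-hand side of \eqref{V} equals
\[
2\ip{\Delta}{x_{k+1}-z}+\|\Delta\|^2=2\ip{\Delta}{x_k-z}-\|\Delta\|^2.
\]

(i) If $x_{k+1}=J_{t_k}x_k$, then $\Delta/t_k\in\partial f(x_{k+1})$, and the first expression gives \eqref{V}.

(ii) Suppose that $x_{k+1}=x_k-t_k\nabla f(x_k)$ and that the Armijo condition
\begin{equation}\label{armijo}
f(x_{k+1})\le f(x_k)-\tfrac34t_k\|\nabla f(x_k)\|^2
\end{equation}
holds. Then $2t_k(f(x_{k+1})-f(z))\le2\ip{\Delta}{x_k-z}-\frac32\|\Delta\|^2$, and the second expression gives \eqref{V}.
\end{example}

\subsection{Doubling convex functions}

\begin{definition}[Doubling]
Let $f$ be convex with a minimizer $x^*$, let $m\ge1$ be an integer and let $0<R\le\infty$. We say that $f$ is \emph{$m$-doubling} on $\overline B(x^*,R)$ if
\[
f(x^*\pm2z)-f(x^*)\le2^m\big(f(x^*+z)-f(x^*)\big)\qquad\text{whenever }\|z\|\le R,
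\]
for both signs. When $R=\infty$ we say that $f$ is \emph{globally} $m$-doubling at $x^*$.
\end{definition}

\begin{lemma}[Polynomials are doubling]\label{cheb}
Let $f$ be convex with a minimizer $x^*$. If $f$ coincides on $\overline B(x^*,2R)$ with a polynomial of degree at most $d$, then it is $4d$-doubling on $\overline B(x^*,R)$.
\end{lemma}

\begin{proof}
For $\|z\|\le R$, the function $p(t)=f(x^*+tz)-f(x^*)$ is a polynomial on $[-2,2]$, and $0\le p\le p(1)$ on $[0,1]$. The extremal property of the Chebyshev polynomial $T_d$ gives $p(\pm2)\le T_d(5)\,p(1)\le10^dp(1)$.
\end{proof}

Doubling enters the upper bounds only through the next lemma.

\begin{lemma}[Reflecting and dilating a chord]\label{dilate}
Let $f$ be $m$-doubling on $\overline B(0,R)$, with $f(0)=\min f=0$. Let $v=y-y'$, where $y,y'\in[f\le s]\cap\overline B(0,R)$, and let $q\ge0$ be an integer. If $\ip{u}{z}\le e$ for all $z\in[f\le2^{m(q+1)}s]$, then
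\[
|\ip uv|\le e\,\max\{2^{-q},\|v\|/R\}.
\]
\end{lemma}

\begin{proof}
By convexity, $f(\pm v)\le\frac12f(\pm2y)+\frac12f(\mp2y')\le2^ms$. Let $p$ be the least nonnegative integer such that $p=q$ or $2^p\|v\|>R$. We may apply the doubling inequality $p$ more times, which gives $f(\pm2^pv)\le2^{m(p+1)}s$. Hence $|\ip uv|\le2^{-p}e$.
\end{proof}

\section{Upper bounds for the length}

\subsection{Proof of the main result}

We begin with a weighted form of the familiar fact that a matrix close to the identity has large rank, see \cite{Alon}.

\begin{lemma}[Almost orthogonal steps]\label{trace}
Let $v_1,\dots,v_N\in\R^n$ and $e_1,\dots,e_N\ge0$, with $\sum e_i\le R^2$. Assume that $\|v_i\|^2\le3e_i$ for all $i$, and that
\begin{equation}\label{ao}
|\ip{v_i}{v_j}|\le e_i\max\{4^{i-j},\|v_j\|/R\}\qquad\text{for }i<j.
\end{equation}
Then $\big(\sum\|v_i\|\big)^2\le\frac{28}3\,n\sum e_i$.
\end{lemma}

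\begin{proof}
Set $\omega_j=\sum_{i\le j}4^{i-j}e_i$, so that $\sum\omega_j\le\frac43\sum e_i$. Put $u_j=v_j/\sqrt{\omega_j}$; if $\omega_j=0$, then $v_j=0$ and we take $u_j=0$. Let $G$ be the Gram matrix of the vectors $u_j$ and let $S=\operatorname{tr}G$. Note that $G_{jj}\le3$.

For $i<j$ we have $\omega_i\ge e_i$ and $\omega_j\ge4^{i-j}e_i$. By \eqref{ao}, either $|G_{ij}|\le2^{i-j}$ or $|G_{ij}|\le\sqrt{e_i}\,\|u_j\|/R$. Since also $|G_{ij}|\le\|u_i\|\|u_j\|$, in both cases
\[
G_{ij}^2\le2^{i-j}\|u_i\|\|u_j\|+e_i\|u_j\|^2/R^2.
\]
Summed over $i<j$, each of the two terms contributes at most $S$. Therefore $\operatorname{tr}G^2\le3S+4S=7S$. As $G$ has rank at most $n$, we have $S^2\le n\operatorname{tr}G^2$, whence $S\le7n$. Finally, $(\sum\|v_j\|)^2\le S\sum\omega_j$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{main}
Let $f:\R^n\to\R$ be convex and $m$-doubling on $\overline B(x^*,R)$, and let $x_0\in\overline B(x^*,R)$. Then every proximal-type sequence issued from $x_0$ satisfies
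\[
\sum_k\|x_k-x_{k+1}\|\le24\sqrt{nm}\;\|x_0-x^*\|.
\]
The length of the orbit issued from $x_0$ satisfies the same bound.
\end{theorem}

\begin{proof}
We may assume that $x^*=0$ and $f(0)=0$. Write $\Delta_k=x_k-x_{k+1}$. Taking $z=x_k$ and $z=0$ in \eqref{V}, we get
\begin{align}
\|\Delta_k\|^2&\le2t_k\big(f(x_k)-f(x_{k+1})\big),\label{V1}\\
2t_kf(x_{k+1})+\tfrac12\|\Delta_k\|^2&\le\|x_k\|^2-\|x_{k+1}\|^2.\label{V2}
\end{align}
So $f(x_k)$ and $\|x_k\|$ are nonincreasing. The case $x_0=0$ is trivial, and otherwise we may take $R=\|x_0\|$.

It suffices to bound a finite initial part of the sequence. We can continue such a part indefinitely by proximal steps with $t_k=1$, and then $f(x_k)\to0$ by \eqref{V2}. We may thus assume that the sequence is infinite and that $f(x_k)\to0$.

Let $k_0=0$, and let $k_{i+1}$ be the first index $k>k_i$ such that $f(x_k)\le\frac12f(x_{k_i})$. Set
\[
y_i=x_{k_i},\qquad f_i=f(y_i),\qquad v_i=y_i-y_{i+1},\qquad e_i=\|y_i\|^2-\|y_{i+1}\|^2.
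\]
Then $f_{i+1}\le f_i/2$ and $\sum e_i\le R^2$. The steps $k_i\le k<k_{i+1}$ form the $i$-th \emph{stage}.

\medskip
\textit{Claim~1}. We have $\|v_i\|^2\le3e_i$ for all $i$, and
\begin{equation}\label{reduce}
\sum_k\|\Delta_k\|\le(1+2\sqrt2)\sum_i\|v_i\|.
\end{equation}

\textit{Proof of Claim~1}. Call \emph{inner} all the steps of the $i$-th stage except the last one. For an inner step, $f(x_{k+1})>f_i/2$. Let $\lambda$ and $T$ be the sums of $\|\Delta_k\|$ and of $t_k$ over the inner steps. During these steps $f$ decreases by at most $f_i/2$, so \eqref{V1} and the Cauchy--Schwarz inequality give
\[
\lambda^2\le Tf_i.
\]

Write $e_i=e'+e''$, where $e'$ is the decrease of $\|x_k\|^2$ during the inner steps and $e''$ its decrease during the last step. By \eqref{V2}, $Tf_i\le e'$, and the last step has length at most $\sqrt{2e''}$. Hence $\|v_i\|\le\sqrt{e'}+\sqrt{2e''}\le\sqrt{3e_i}$.

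Next, sum \eqref{V} over the inner steps with $z=y_{i+2}$. Since $f(z)\le f_i/4$, we obtain $Tf_i/2\le\|y_i-y_{i+2}\|^2$. Thus $\lambda\le\sqrt2\,(\|v_i\|+\|v_{i+1}\|)$. Finally, \eqref{V} with $z=y_{i+1}$ shows that $\|x_k-y_{i+1}\|$ is nonincreasing during the stage, so the last step has length at most $\|v_i\|$. Summing over $i$ gives \eqref{reduce}.\eoc

\textit{Claim~2}. If $j=i+4mh$ for an integer $h\ge1$, then
\[
|\ip{v_i}{v_j}|\le e_i\max\{4^{-h},\|v_j\|/R\}.
\]

\textit{Proof of Claim~2}. For $z\in[f\le f_{i+1}]$, summing \eqref{V} over the $i$-th stage gives $\|y_{i+1}-z\|\le\|y_i-z\|$, that is, $2\ip{v_i}{z}\le e_i$. Since $j-i-1\ge m(2h+1)$, we have $2^{m(2h+1)}f_j\le f_{i+1}$. It remains to apply Lemma~\ref{dilate} with $u=v_i$, $v=y_j-y_{j+1}$, $s=f_j$ and $q=2h$.\eoc

By the two claims, Lemma~\ref{trace} applies to each finite initial segment of a residue class of indices modulo $4m$. Summing over the $4m$ classes and using the Cauchy--Schwarz inequality, we find
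\[
\sum_i\|v_i\|\le\Big(4m\cdot\frac{28}3\,n\sum_ie_i\Big)^{1/2}\le\sqrt{\frac{112}3\,nm}\;R.
\]
As $(1+2\sqrt2)\sqrt{112/3}<24$, the first assertion follows from \eqref{reduce}.

Now let $\gamma$ be the orbit issued from $x_0$, and let $0=\tau_0<\dots<\tau_p$. Divide each interval $[\tau_{j-1},\tau_j]$ into $k$ equal parts and consider the proximal sequence with these step sizes. By \eqref{expo} and the Lipschitz property of the proximal maps, its term of index $jk$ tends to $\gamma(\tau_j)$ as $k\to\infty$. So $\sum_j\|\gamma(\tau_j)-\gamma(\tau_{j-1})\|$ satisfies the same bound, and hence so does $\ell(\gamma)$.
\end{proof}

For polynomials the minimizer can be removed from the statement, because subtracting a linear form preserves convexity and the bound on the degree.

\begin{corollary}[Chord-arc property]\label{chord}
Let $f$ be a convex polynomial of degree at most $d$ on $\R^n$, not necessarily bounded below. Then every orbit satisfies
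\[
\ell(\gamma|_{[s,t]})\le100\sqrt{nd}\;\|\gamma(s)-\gamma(t)\|\qquad(0\le s<t).
\]
\end{corollary}

\begin{proof}
We may consider an interval $[0,T]$. Set $z=\gamma(T)$, $R=\|\gamma(0)-z\|$ and $\nu=\|\nabla f(z)\|$. The convex polynomial $f-\ip{\nabla f(z)}{\cdot}$ is minimal at $z$. By Lemma~\ref{cheb} and Theorem~\ref{main}, its orbit $\tilde\gamma$ issued from $\gamma(0)$ has length at most $48\sqrt{nd}\,R$. This settles the case $\nu=0$.

If $\nu>0$, then $R>0$, and we set $T_1=\min\{T,R/(2\nu)\}$. Apply the first inequality of \eqref{brezis} to the orbit issued from $\gamma(t)$, with comparison point $\tilde\gamma(t)$. Using \eqref{tilt}, we get
\[
\|\gamma'(2t)\|\le\|\nabla f(\tilde\gamma(t))\|+\frac{\|\gamma(t)-\tilde\gamma(t)\|}t\le\|\tilde\gamma'(t)\|+2\nu.
\]
Hence $\ell(\gamma|_{[0,T_1]})\le2\ell(\tilde\gamma)+2\nu T_1\le96\sqrt{nd}\,R+R$. If $T_1<T$, the speed is at least $\nu$ on $[T_1,T]$, and the second inequality of \eqref{brezis} gives
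\[
\nu\,\ell(\gamma|_{[T_1,T]})\le\int_{T_1}^T\|\gamma'\|^2=f(\gamma(T_1))-f(z)\le\frac{R^2}{2T_1}=\nu R.\qedhere
\]
\end{proof}

\subsection{An effective Kurdyka--\L ojasiewicz inequality}

\begin{definition}[K\L\ constant]
For a convex function $f$ and a closed ball $B$, set
\[
\mu(s)=\inf\{\|g\|:\ g\in\partial f(x),\ x\in B,\ f(x)\ge s\},\qquad
\varphi(r)=\int_{\min_Bf}^r\frac{ds}{\mu(s)}.
\]
The \emph{K\L\ constant} of $f$ on $B$ is $\Lambda(f,B)=\varphi(\max_Bf)$.
\end{definition}

The function $\mu$ is nondecreasing. So if $\Lambda(f,B)$ is finite, then $\varphi$ is concave, and we have the K\L\ inequality in the form
\begin{equation}\label{KL}
f(x)-f(y)\le\|g\|\,\big(\varphi(f(x))-\varphi(f(y))\big)
\end{equation}
for all $x,y\in B$ with $f(y)\le f(x)$ and all $g\in\partial f(x)$.

If $f$ is $C^1$ and $B$ is centered at a minimizer, the condition $f(x)\ge s$ may be replaced by $f(x)=s$. Indeed, orbits remain in $B$ and their speed does not increase. In that case any function $\psi$ satisfying $\psi'(f(x))\|\nabla f(x)\|\ge1$ at the noncritical points of $B$ has $\psi'\ge1/\mu$. Thus $\Lambda(f,B)$ is the least possible size of a desingularizing function.

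We need two facts about mean widths. The first replaces Lemma~\ref{trace}. The second is a standard localization of Sudakov's inequality.

\begin{lemma}[Almost orthogonal sets]\label{widths}
Let $V_1,\dots,V_N\subset\B$ be nonempty compact sets such that $|\ip v{v'}|\le2^{-|i-j|}$ for all $v\in V_i$ and $v'\in V_j$. Then $\sum w(V_i)^2\le3n$.
\end{lemma}

\begin{proof}
Set $\lambda_i=w(V_i)\geq0$ and $S=\sum\lambda_i^2$. For any choice of $v_i\in V_i$ we have $\|\sum\lambda_iv_i\|^2\le\sum_{i,j}2^{-|i-j|}\lambda_i\lambda_j\le3S$. Therefore $S=w(\sum\lambda_iV_i)\le\sqrt{3S}\,w(\B)\le\sqrt{3Sn}$.
\end{proof}

\begin{lemma}[Packing and local width]\label{sudakov}
Let $\alpha=2^{-l}$ with $l\ge1$ an integer, and let $Q=-Q\subset\B$ be a compact convex set containing $M$ points at mutual distances greater than $\alpha/4$. Then $V=(\alpha^{-1}Q)\cap\B$ satisfies $\log M\le C\,l\,w(V)^2$.
\end{lemma}

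\begin{proof}
The set $V$ can be covered by $N_0\le\exp(Cw(V)^2)$ balls of radius $1/16$. Let $A\subset Q$ have diameter at most $\rho$, where $\rho\ge2\alpha$, and let $a\in A$. Then $(A-a)/\rho\subset\B\cap(2/\rho)Q\subset V$. So $A$ splits into at most $N_0$ sets of diameter at most $\rho/8$. Starting from $Q$, apply this successively with $\rho=2,1,\frac12,\dots,2\alpha$. This splits $Q$ into at most $N_0^{l+1}$ sets of diameter at most $\alpha/4$. Hence $M\le N_0^{l+1}$.
\end{proof}

\begin{theorem}\label{KLthm}
If $f:\R^n\to\R$ is convex and globally $m$-doubling at $x^*$, then for every $R>0$,
\[
\Lambda\big(f,\overline B(x^*,R)\big)\le CR\,\frac{nm}{\log(1+m)}.
\]
\end{theorem}

\begin{proof}
We may assume that $x^*=0$, $f(0)=0$, $R=1$ and $s_0:=\max_\B f>0$. For $i\ge0$ set
\[
s_i=2^{-i}s_0,\qquad K_i=[f\le s_i],\qquad a_i=\max_{x\in K_i\cap\B}\operatorname{dist}(x,K_{i+1})\in(0,1].
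\]

\textit{Step 1}. We show that $\Lambda(f,\B)\le2\sum_ia_i$. (The link between the K\L\ inequality and the distances between sublevel sets comes from \cite{BDLM}.)

Let $x\in\B$ with $f(x)\ge s_i$, and let $g\in\partial f(x)$. The function $\delta(r)=\operatorname{dist}(x,[f\le r])$ is convex on $[0,\infty)$, vanishes at $r=f(x)$, and satisfies $\delta(r)\ge(f(x)-r)/\|g\|$. Consequently
\[
\frac{\delta(s_{i+1})-\delta(s_i)}{s_i-s_{i+1}}\ge\frac{\delta(s_{i+1})}{f(x)-s_{i+1}}\ge\frac1{\|g\|}.
\]
The projection of $x$ onto $K_i$ lies in $\B$, because $0\in K_i$. Hence $\delta(s_{i+1})\le\delta(s_i)+a_i$, and we obtain $s_i/\mu(s_i)\le2a_i$. On the other hand, $\Lambda(f,\B)\le\sum_{i\ge1}s_i/\mu(s_i)$, since $\mu$ is nondecreasing.

\medskip
\textit{Step 2}. We attach a direction to each level. Let $x_i\in K_i\cap\B$ realize $a_i$, let $p_i$ be its projection onto $K_{i+1}$, and set $u_i=(x_i-p_i)/a_i$ and $h_i=\ip{u_i}{x_i}$. Then $u_i$ is a unit vector and
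\begin{equation}\label{normal}
\ip{u_i}z\le h_i-a_i\le1\qquad\text{for all }z\in K_{i+1}.
\end{equation}
In particular $0\le h_i\le1$. Lemma~\ref{dilate}, applied with $R=\infty$ to the chord $x_j-p_j$, gives
\begin{equation}\label{far}
|\ip{u_i}{u_j}|\le2^{-q}/a_j\qquad\text{if }q\ge0\text{ and }j\ge i+1+m(q+1).
\end{equation}

For any $j>i$, taking $z=x_j$ in \eqref{normal} gives $h_j\le h_i-a_i+\|u_i-u_j\|$. Set $\rho_i=(1+h_i)/2\in[\frac12,1]$ and $z_i=\rho_iu_i$. Then
\begin{equation}\label{sep}
\begin{aligned}
\|z_i-z_j\|^2&=(\rho_i-\rho_j)^2+\rho_i\rho_j\|u_i-u_j\|^2\\
&\ge\tfrac18\big(|h_i-h_j|+\|u_i-u_j\|\big)^2\ge a_i^2/8.
\end{aligned}
\end{equation}

\medskip
\textit{Step 3}. Fix an integer $l\ge1$, and set $\alpha=2^{-l}$ and $I_l=\{i:\alpha<a_i\le2\alpha\}$. We show that
\begin{equation}\label{count}
\#I_l\le C\,l^2\,\frac{nm}{\log(1+m)}.
\end{equation}
For $b\ge0$ let $A_b=\{i\in I_l:bm\le i<(b+1)m\}$. Let $Q_b$ be the convex hull of $0$ and of the vectors $\pm u_i$, $i\in A_b$, and let $V_b=(\alpha^{-1}Q_b)\cap\B$. The points $0$ and $z_i$, $i\in A_b$, lie in $Q_b$, and by \eqref{sep} their mutual distances exceed $\alpha/4$. So Lemma~\ref{sudakov} gives
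\[
\log(1+\#A_b)\le C\,l\,w(V_b)^2.
\]

If $v\in V_b$ and $v'\in V_{b+r}$ with $r\ge2$, then \eqref{far} with $q=r-2$ gives $|\ip v{v'}|\le2^{3l+2-r}$. This is at most $2^{-k}$ when $r=(3l+3)k$ and $k\ge1$. Lemma~\ref{widths} thus applies within each residue class of $b$ modulo $3l+3$, and $\sum_bw(V_b)^2\le3n(3l+3)$. It follows that
\[
\sum_b\log(1+\#A_b)\le C\,l^2n.
\]
Since $\#A_b\le m$ and $t/\log(1+t)$ is increasing, we have $\#A_b\le\frac m{\log(1+m)}\log(1+\#A_b)$. This proves \eqref{count}.

\medskip
Finally, $\sum_ia_i\le\sum_{l\ge1}2^{1-l}\,\#I_l$, and the theorem follows from Step~1 and \eqref{count}.
\end{proof}

\begin{corollary}[K\L\ constant of a convex polynomial]\label{KLpoly}
If $f$ is a convex polynomial of degree at most $d$ on $\R^n$ and $B$ is any closed ball of radius $R$, then $\Lambda(f,B)\le CR\,nd/\log d$.
\end{corollary}

\begin{proof}
Let $z$ minimize $\|\nabla f\|$ on $B$, set $\nu=\|\nabla f(z)\|$, and assume that $f(z)=0$. The convex polynomial $\tilde f=f-\ip{\nabla f(z)}{\cdot-z}$ attains its minimum $0$ at $z$. On $B$ we have $|f-\tilde f|\le2R\nu$ and $\|\nabla\tilde f\|\le2\|\nabla f\|$.

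Since $\min_Bf\ge-2R\nu$ and $\mu\ge\nu$, the levels $s\le4R\nu$ contribute at most $6R$ to $\Lambda(f,B)$. For $s>4R\nu$ we have $\mu(s)\ge\frac12\tilde\mu(s/2)$, where $\tilde\mu$ refers to $\tilde f$ and to the ball $\overline B(z,2R)\supset B$. Hence $\Lambda(f,B)\le6R+4\Lambda(\tilde f,\overline B(z,2R))$. We conclude by Lemma~\ref{cheb} and Theorem~\ref{KLthm}.
\end{proof}

\section{Sharpness of the bounds}

\subsection{Three tools}

The first lemma, in the spirit of the variational principle of Brezis and Ekeland \cite{BE}, makes an orbit follow a prescribed curve.

\begin{lemma}[Shadowing]\label{shadow}
Let $f$ be convex, let $y:[0,T]\to\R^n$ be Lipschitz and let $\beta:[0,T]\to\R$ be integrable. Assume that for almost every $t$,
\[
f(z)\ge\beta(t)-\ip{y'(t)}{z-y(t)}\qquad\text{for all }z\in\R^n.
\]
Then the orbit $\gamma$ issued from $y(0)$ satisfies
\[
\max_{[0,T]}\|\gamma-y\|^2\le2\int_0^T\big(f(y(t))-\beta(t)\big)\,dt.
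\]
\end{lemma}

\begin{proof}
Almost everywhere, $\ip{\gamma'}{\gamma-y}\le f(y)-f(\gamma)$ and $-\ip{y'}{\gamma-y}\le f(\gamma)-\beta$. Adding these, we see that the derivative of $\frac12\|\gamma-y\|^2$ is at most $f(y)-\beta$, which is nonnegative.
\end{proof}

The second is the separation of time scales used for quadratics in \cite{GBR}.

\begin{lemma}[Independent copies]\label{copies}
Let $g:\R^q\to\R$ be convex, with an orbit of length at least $L>0$ starting within distance $R$ of a minimizer. Let $n\ge q$ and $p=\lfloor n/q\rfloor$. For $x\in\R^n$, let $x^0,\dots,x^{p-1}$ be its first $p$ blocks of $q$ coordinates. Then for some $\lambda>0$ the function $f(x)=\sum_{r=0}^{p-1}\lambda^rg(x^r)$ has a minimizer $x^*$ and a nonconstant orbit $\gamma$ with
\[
\ell(\gamma)\ge\frac13\sqrt{\frac nq}\;\frac LR\;\|\gamma(0)-x^*\|.
\]
\end{lemma}

\begin{proof}
Let $\gamma_0$ be the given orbit. Choose $0<a<b$ such that $\ell(\gamma_0|_{[a,b]})\ge L/2$, and set $\lambda=a/b$. The curve whose blocks are $\gamma_0(\lambda^rt)$, and whose remaining coordinates vanish, is an orbit of $f$. It starts within distance $\sqrt p\,R$ of a minimizer. Its length is at least $L/2$ on each of the $p$ intervals $[a\lambda^{-r},a\lambda^{-r-1}]$. It remains to note that $p\ge n/(2q)$.
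\end{proof}

The third is a convex polynomial approximation of $u_+$ from above.

\begin{lemma}[Polynomial hinge]\label{hinge}
For an integer $M\ge1$ set $\eta=40e^{-M/300}$. There is a convex polynomial $H$ of degree $4M+2$ such that $\rho(u)=H(u)-u_+$ is nonnegative on $\R$ and even on $[-2,2]$, and
\begin{itemize}
\item[(i)] $\int_0^2\rho\le1/M$, and $\rho\le\eta$ on $[\frac1{10},2]$;
\item[(ii)] $0\le H'\le1$ on $[-2,2]$, and $H'\le\eta$ on $[-2,-\frac1{10}]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $S$ be a random variable with density $\kappa(1-s^2/4)^{2M}$ on $[-2,2]$, and set
\[
H(u)=\kappa\int_{-2}^u(u-s)(1-s^2/4)^{2M}\,ds\qquad(u\in\R).
\]
Then $H''\ge0$ on $\R$. For $|u|\le2$ we have $H(u)=\E(u-S)_+$, $H'(u)=\mathbb P(S\le u)$ and $\rho(u)=\E(S-|u|)_+$. The tangent lines of $H$ at $-2$ and $2$ are $u\mapsto0$ and $u\mapsto u$, so $\rho\ge0$ on $\R$. Next, $\int_0^2\rho=\frac14\E S^2=1/(4M+3)$.

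Integrating the density over $[-\frac1{20},\frac1{20}]$ gives $\kappa\le10(1-\frac1{1600})^{-2M}$. Hence
\[
\mathbb P(S\ge\tfrac1{10})\le2\kappa(1-\tfrac1{400})^{2M}\le20e^{-M/300}=\eta/2,
\]
which yields the remaining estimates.
\end{proof}

\subsection{Long orbits of convex polynomials}

A path of $N$ orthonormal steps has length $N$ and diameter $\sqrt N$. We shall imitate such a path in dimension $C(\log N)^3$, with a slight positive correlation between the steps. We do so by sampling random frequencies, as in \cite{RR}. The same power of the logarithm appears in the low rank approximation of triangular matrices \cite{ALSV}.

\begin{lemma}[A low-dimensional helix]\label{helix}
For each $N\ge2$ there are $q\le C(\log N)^3$, points $y_0,\dots,y_{N+2}\in\R^q$ and a function $\psi$ with $\|y_j-y_k\|^2=\psi(|j-k|)$, such that $\delta(s)=\psi(s+1)-\psi(s)$ satisfies
\[
\tfrac13\le\delta(0)\le\tfrac12,\qquad\tfrac9{10}\le\delta(s)\le2\quad(s=1,\dots,N+1).
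\]
\end{lemma}

\begin{proof}
Set $\Theta=100(N+2)$ and $A=\log\Theta$. Let $\omega_1,\dots,\omega_r$ be independent random variables with the probability density $(e^{-\omega}-e^{-\Theta\omega})/(A\omega)$ on $(0,\infty)$. Then
\[
A\,\E\sin(\omega_1u)=\arctan u-\arctan(u/\Theta).
\]
Let $y_k\in\mathbb C^r=\R^{2r}$ have coordinates $\sqrt{A/(2r\omega_l)}\,e^{\mathrm ik\omega_l}$, $1\le l\le r$. Then
\[
\psi(s)=\frac Ar\sum_l\frac{1-\cos(\omega_ls)}{\omega_l},\qquad
\delta(s)=\frac1r\sum_lA\int_s^{s+1}\sin(\omega_lu)\,du.
\]
For $0\leq s\le N+1$, the mean of $\delta(s)$ is within $0.01$ of $\int_s^{s+1}\arctan u\,du$. This integral equals $0.438\ldots$ for $s=0$, and lies in $[0.97,\pi/2]$ for $s\ge1$.

Each $\delta(s)$ is an average of $r$ independent variables bounded by $A$. By Hoeffding's inequality, it differs from its mean by more than $0.04$ with probability at most $2\exp(-r/(1250A^2))$. For $r=\lceil1250A^3\rceil$ the sum of these $N+2$ probabilities is less than $1$, so a suitable choice of frequencies exists.
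\end{proof}

\begin{theorem}\label{lowerorbit}
If $n\ge C(\log d)^3$, there is a convex polynomial of degree at most $d$ on $\R^n$, with a minimizer $x^*$ and a nonconstant orbit $\gamma$, such that
\[
\ell(\gamma)\ge c\,\frac{\sqrt{nd}}{(\log d)^{3/2}}\;\|\gamma(0)-x^*\|.
\]
\end{theorem}

Every chord of such an orbit has length at most $2\|\gamma(0)-x^*\|$. So this is also a lower bound for the constant in Corollary~\ref{chord}.

\begin{proof}
Let $N\ge2$, and let $y_0,\dots,y_{N+2}\in\R^q$ be given by Lemma~\ref{helix}.

\medskip
\textit{Step 1}. We separate the past from the future at each vertex. Set $b_k=y_{k+1}-y_k$ for $0\le k\le N$. By polarization,
\[
\ip{b_k}{y_j-y_{k+1}}=
\begin{cases}
\frac12\big(\delta(j-k-1)-\delta(0)\big)\in[\frac15,1]&\text{if }j\ge k+2,\\[3pt]
-\frac12\big(\delta(k-j)+\delta(0)\big)\in[-\frac54,-\frac13]&\text{if }j\le k.
\end{cases}
\]
Since $\|b_k\|^2=\delta(0)\le\frac12$, it follows that $|\ip{b_k}{y_j-y_k}|\le\frac32$ for all $j$. Define
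\[
a_k=b_k-\tfrac1{16}b_{k+1}\quad(k<N),\qquad a_N=b_N,\qquad L_k(x)=\ip{a_k}{y_{k+1}-x}.
\]
Then $\|a_k\|\le1$ and $\sum_{i=k}^N16^{-i}a_i=16^{-k}b_k$. Moreover $L_k(y_{k+1})=0$, and
\begin{equation}\label{signs}
L_k(y_j)\in[\tfrac1{10},2]\quad(j\le k),\qquad L_k(y_j)\in[-2,-\tfrac1{10}]\quad(j\ge k+2).
\end{equation}

\medskip
\textit{Step 2}. With $H$ as in Lemma~\ref{hinge}, consider the convex polynomial
\[
g(x)=\sum_{k=0}^N16^{-k}H(L_k(x)).
\]
We show that its orbit issued from $y_0$ follows the polygonal line. Let $y(t)$ run through the segments $[y_k,y_{k+1}]$, $0\le k\le N$, spending time $16^k$ on the $k$-th one, at constant speed. The total time is $T\le2\cdot16^N$.

Suppose that $y(t)$ lies inside the $k$-th segment, so that $y'(t)=16^{-k}b_k$. By \eqref{signs}, $L_i(y(t))$ is nonnegative for $i\ge k$ and nonpositive for $i<k$. Set $\beta(t)=\sum_i16^{-i}L_i(y(t))_+$. Since $H(u)\ge u_+$, we have for all $z$
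\[
g(z)\ge\sum_{i\ge k}16^{-i}L_i(z)=\beta(t)-\ip{y'(t)}{z-y(t)}.
\]
Thus Lemma~\ref{shadow} applies, and $g(y(t))-\beta(t)=\sum_i16^{-i}\rho(L_i(y(t)))$.

On each of the segments of indices $i$ and $i+1$, the quantity $|L_i(y(t))|$ moves linearly between $0$ and a value in $[\frac1{10},2]$. On all other segments it stays in $[\frac1{10},2]$. By Lemma~\ref{hinge}(i),
\[
\int_0^T\rho(L_i(y(t)))\,dt\le\frac{10(16^i+16^{i+1})}M+T\eta,
\]
and therefore
\[
\int_0^T\big(g(y(t))-\beta(t)\big)\,dt\le\frac{170(N+1)}M+2T\eta.
\]
Take $M=C_0N$, where the absolute integer constant $C_0$ is so large that the right-hand side is at most $1/800$ for all $N\ge2$. Then the orbit stays within $1/20$ of $y(t)$ on $[0,T]$.

\medskip
\textit{Step 3}. We now place a minimizer. Set $v=\nabla g(y_{N+2})$ and $\tilde g=g-\ip v\cdot$, so that $\tilde g$ is minimal at $y_{N+2}$. By \eqref{signs} and Lemma~\ref{hinge}(ii) we have $\|v\|\le2\eta$, whence $T\|v\|\le1/20$. In view of \eqref{tilt}, the orbit of $\tilde g$ issued from $y_0$ passes successively within $1/10$ of $y_0,\dots,y_{N+1}$. Its length is at least
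\[
(N+1)\big(3^{-1/2}-\tfrac15\big)\ge N/3,
\]
while $\|y_0-y_{N+2}\|\le\sqrt{2(N+2)}\le2\sqrt N$.

The degree of $\tilde g$ is at most $5C_0N$. If $d\ge10C_0$, we take $N=\lfloor d/(5C_0)\rfloor$ and apply Lemma~\ref{copies} to $\tilde g$; this is possible since $q\le C(\log d)^3\le n$. If $d<10C_0$, we apply Lemma~\ref{copies} to $u\mapsto u^2$ instead.
\end{proof}

Taking $d$ of the order of $\exp(cn^{1/3})$, we see in particular that no bound polynomial in $n$ holds for all convex functions.

\subsection{The K\L\ constant}

\begin{theorem}\label{lowerKL}
If $n\ge C\log d$, there is a convex polynomial $f$ of degree at most $d$ on $\R^n$, minimal at $0$, such that $\Lambda(f,\B)\ge c\,nd/\log d$.
\end{theorem}

\begin{proof}
Let $N\ge2$. Normalized random sign vectors and Hoeffding's inequality provide $q\le C\log N$ and unit vectors $v_1,\dots,v_N\in\R^q$ with $|\ip{v_j}{v_k}|\le\frac14$ for $j\ne k$. Apply Lemma~\ref{hinge} with $M\le CN$ so large that $\eta\le2^{-N-3}$, and set
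\[
P(u)=H(u-\tfrac12)+H(-u-\tfrac12),\qquad g(x)=\sum_{k=1}^N2^{-k}\big(P(\ip{v_k}x)-P(0)\big).
\]
The polynomial $P$ is even and convex, so each term of $g$ is convex and nonnegative. We have $P(1)-P(0)\ge\frac12-2\eta\ge\frac14$. Moreover $|P'|\le1$ on $[-1,1]$ and $|P'|\le\eta$ on $[-\frac14,\frac14]$. Hence
\[
g(v_k)\ge2^{-k-2},\qquad\|\nabla g(v_k)\|\le2^{-k}+\eta\le2^{1-k}.
\]

With the notation of Lemma~\ref{copies}, set $f(x)=\sum_{r=0}^{p-1}2^{-rN}g(x^r)$. For $i=rN+k$, consider the unit vector whose $r$-th block is $v_k$. At this point $f\ge2^{-i-2}$ and $\|\nabla f\|\le2^{1-i}$. So the interval of levels $[2^{-i-3},2^{-i-2}]$ contributes at least $1/16$ to $\Lambda(f,\B)$, and $\Lambda(f,\B)\ge pN/16$.

If $d$ exceeds a suitable absolute constant, we conclude by taking $N$ proportional to $d$. For bounded $d$ we take $f(x)=\sum_{r=1}^n4^{-r}x_r^2$. Testing at the basis vectors in the same way gives $\Lambda(f,\B)\ge3n/8$.
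\end{proof}

\subsection{Doubling functions}

In the class of doubling functions no logarithm is lost. The example is a quantitative, finite-dimensional version of Baillon's orbit that does not converge strongly \cite{Baillon}.

\begin{proposition}\label{lowerdoubling}
For $1\le m\le n$ there is a convex function on $\R^n$, globally $m$-doubling at $0$, with a nonconstant orbit such that $\ell(\gamma)\ge c\sqrt{nm}\,\|\gamma(0)\|$.
\end{proposition}

\begin{proof}
Let $p\ge1$ and let $\mathbf e_0,\dots,\mathbf e_p$ be the canonical basis of $\R^{p+1}$. Let $\zeta:[0,p\pi/2]\to\R^{p+1}$ run at unit speed along the quarter circles of the unit sphere joining each $\mathbf e_b$ to $\mathbf e_{b+1}$. Its right derivative $\tau$ satisfies $\ip{\tau(\sigma)}{\zeta(\sigma)}=0$, and $\ip{\tau(\sigma)}{\zeta(\sigma')}\ge0$ for $\sigma'\ge\sigma$. Set $\varepsilon=1/(200p)$, $A=e^{\pi/(2\varepsilon)}$ and
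\[
F(x)=\sup_{0\le\sigma<p\pi/2}e^{-\sigma/\varepsilon}\ip{\tau(\sigma)}{-x}_+,\qquad
G(x)=\sum_{b=0}^pA^{-b}|x_b|,\qquad g=F+\frac\varepsilon AG.
\]
The function $G$ is a norm and $0\le F\le AG$. Hence $g(\pm2z)\le2(1+A^2/\varepsilon)\,g(z)$. So $g$ is globally $C_1p$-doubling at $0$, for an absolute integer constant $C_1\ge2$.

At the point $x=\zeta(\sigma)$, only parameters $\sigma'>\sigma$ contribute to $F$, and for these
\[
\ip{\tau(\sigma')}{-x}=\ip{\tau(\sigma')}{\zeta(\sigma')-\zeta(\sigma)}\le\sigma'-\sigma.
\]
Thus $F(x)\le\varepsilon e^{-\sigma/\varepsilon}$. Also $G(x)\le2Ae^{-\sigma/\varepsilon}$, so that $g(\zeta(\sigma))\le3\varepsilon e^{-\sigma/\varepsilon}$.

Set $y(t)=\zeta(\sigma(t))$, where $\sigma(0)=0$ and $d\sigma/dt=e^{-\sigma/\varepsilon}$. By the definition of $F$, Lemma~\ref{shadow} applies with $\beta=0$. It gives $\|\gamma-y\|^2\le6\varepsilon\cdot p\pi/2<1/16$. So the orbit issued from $\mathbf e_0$ passes successively within $1/4$ of $\mathbf e_0,\dots,\mathbf e_p$, and has length at least $p/2$.

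The construction of Lemma~\ref{copies} preserves global $m$-doubling at $0$. We apply it to $g$ with $p=\lfloor m/C_1\rfloor$ if $m\ge C_1$, and to $u\mapsto|u|$ otherwise.
\end{proof}

\section{Applications}

\subsection{Descent methods for convex polynomials}

\begin{theorem}[Proximal and gradient algorithms]\label{algo}
Let $f$ be a convex polynomial of degree at most $d$ on $\R^n$ which attains its minimum. Let $(x_k)$ be generated by the proximal algorithm with arbitrary positive step sizes, or by the gradient method with step sizes satisfying \eqref{armijo}. Then
\[
\sum_k\|x_{k+1}-x_k\|\le48\sqrt{nd}\;\operatorname{dist}(x_0,\operatorname{argmin}f).
\]
\end{theorem}

\begin{proof}
Combine Example~\ref{steps}, Lemma~\ref{cheb} and Theorem~\ref{main}, taking for $x^*$ the minimizer closest to $x_0$.
\end{proof}

Condition \eqref{armijo} can be enforced by backtracking. It holds automatically when $t_k\le1/(2L)$, where $L$ is a Lipschitz constant of $\nabla f$ along the step.

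Inexact and variable metric methods need not produce self-contracted sequences. Many of them fit the abstract scheme of Attouch, Bolte and Svaiter \cite{ABS}, whose argument now gives a bound independent of the coefficients.

\begin{corollary}[General descent methods]
Let $f$ be a convex polynomial of degree at most $d$ on $\R^n$. Let $(x_k)$ be a sequence in a closed ball $B$ of radius $R$ such that, for some $a,b>0$ and all $k$,
\[
f(x_{k+1})+a\|x_{k+1}-x_k\|^2\le f(x_k),\qquad\|\nabla f(x_{k+1})\|\le b\|x_{k+1}-x_k\|.
\]
Then
\[
\sum_k\|x_{k+1}-x_k\|\le4R+CR\;\frac ba\;\frac{nd}{\log d}.
\]
\end{corollary}

\begin{proof}
Set $\delta_k=\|x_{k+1}-x_k\|$ and $\varphi_k=\varphi(f(x_k))$. For $k\ge1$, inequality \eqref{KL} gives $a\delta_k^2\le b\,\delta_{k-1}(\varphi_k-\varphi_{k+1})$. Hence $2\delta_k\le\delta_{k-1}+\frac ba(\varphi_k-\varphi_{k+1})$. Summing, we obtain $\sum_{k\ge0}\delta_k\le2\delta_0+\frac ba\Lambda(f,B)$, and we apply Corollary~\ref{KLpoly}.
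\end{proof}

\subsection{Nonpolynomial potentials}

In the following examples $x^*$ is a minimizer and $R=\|x_0-x^*\|$. The bounds follow from Theorem~\ref{main}, and hold for the orbit and for all proximal-type sequences issued from $x_0$.

\begin{example}[Norms]
Every norm is globally $1$-doubling at $0$. The length is therefore at most $24\sqrt n\,R$, whatever the shape of the unit ball.
\end{example}

\begin{example}[$\ell_p$ regression]
Let $f(x)=\sum_i|\ip{a_i}x-b_i|^p$, where $p\ge2$ is real, and set $h(t)=f(x^*+tz)-f(x^*)$. Then $h(0)=h'(0)=0$, and $h''$ is a nonnegative combination of functions $|t-t_0|^{p-2}$. Consider one of them and set $\theta=|t_0|+2$. It is at most $\theta^{p-2}$ on $[-2,2]$. On one of the intervals $[0,\frac14]$ and $[\frac12,\frac34]$ we have
\[
|t-t_0|\ge\max\{\tfrac18,|t_0|-\tfrac34\}\ge\theta/23.
\]
Taylor's formula with integral remainder then gives $h(\pm2)\le32\cdot23^{p-2}h(1)$. So $f$ is globally $\lceil5p\rceil$-doubling, and the length is at most $C\sqrt{np}\,R$, uniformly in the data.
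\end{example}

\begin{example}[Comparable Hessians and logistic regression]
Let $f$ be convex and $C^2$, with $\nabla^2f(x)\preceq\kappa\,\nabla^2f(y)$ for all $x,y\in\overline B(x^*,2R)$, where $\kappa\geq1$. This condition places no restriction on the conditioning of the Hessian. Comparison with $\nabla^2f(x^*)$ gives the doubling inequality with constant $4\kappa^2$, so the length is at most $C\sqrt{n(1+\log\kappa)}\,R$.

For instance, $\phi(u)=\log(1+e^{-u})$ satisfies $|\phi'''|\le\phi''$. If $\|a_i\|\le A$ and the logistic loss $\sum_i\phi(\ip{a_i}x)$ has a minimizer, we may thus take $\kappa=e^{4AR}$. The length is then at most $C\sqrt{n(1+AR)}\,R$, independently of the number of samples and of the conditioning of the data.
\end{example}

\end{document}
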